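\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newcommand\la{\lambda}
\newcommand\bbf{\mathbb F}
\newcommand\sss[1]{\mathfrak S_{#1}}
\newcommand\dom{\trianglerighteq}
\newcommand\doms{\vartriangleright}
\newcommand\calt{\mathcal T}
\newcommand\sh[1]{\langle#1\rangle}
\newcommand\fks{\mathfrak s}
\newcommand\fkt{\mathfrak t}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\St{St}
\DeclareMathOperator\GL{GL}

\title{Direct summands of Specht modules in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

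\begin{abstract}
Dodge and Fayers asked whether every decomposable Specht module for the symmetric group is labelled by a $2$-quotient separated partition, and whether every summand of a Specht module has a Specht filtration. We answer the first question positively whenever one of the summands is a Young module or an irreducible Specht module. The proof uses a lower bound for the degrees of certain quotients of a graded Specht module. We answer the second question negatively; one counterexample is $S^{(11,8,2,2,1)}$.
\end{abstract}

\section{Introduction}

Let $\bbf$ be a field and $\sss n$ the symmetric group of degree $n$. The Specht module $S^\la$ for $\bbf\sss n$ is indecomposable unless $\bbf$ has characteristic $2$ and both $\la$ and its conjugate have a repeated part. In the remaining case it is a long-standing problem to decide when $S^\la$ decomposes, and to describe its summands.

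Murphy \cite{mu} settled the question of decomposability for hook partitions. Dodge and Fayers \cite{df} found the first other examples, by determining the irreducible Specht modules which are summands of $S^{(a,3,1^b)}$ for $a,b$ even. Donkin and Geranios \cite{dg} decomposed these and further families into indecomposable summands, with Young modules playing the central role. Geranios and Higgins \cite{gh} found families with one-dimensional endomorphism algebra. All these results concern partitions of a special shape. Recently Hemmer \cite{he} proved a result about arbitrary partitions: only hook Specht modules can have a trivial summand.

The paper \cite{df} ends with two speculations. One is that a decomposable Specht module must be labelled by a \emph{$2$-quotient separated} partition. The other is that every Specht module is filtered by indecomposable Specht modules, and every summand by Specht modules. Bessenrodt, Bowman and Sutton \cite{bbs} showed that the analogue of the first fails for the Hecke algebra at $q=-1$ over $\mathbb C$. As far as we know, both have remained open for symmetric groups.

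Here we prove that a Specht module with a Young module as a summand is labelled by a $2$-quotient separated partition. The same holds for a summand which is an irreducible Specht module (apart from $S^{(2,2)}$), or which is built from composition factors of $2$-quotient separated Specht modules. Hemmer's theorem follows from the case of the Young module $Y^{(n)}$. We also disprove both forms of the speculation on filtrations. We do not settle the first speculation for arbitrary summands.

The idea of comparing the degree of a quotient with the degree of a submodule is taken from Hemmer, who reads off the two degrees from Hudak's calculation \cite{hu} of homomorphisms to the trivial module. We need to bound these degrees without knowing the homomorphisms. We do this by inducing into blocks with large cores, using Young modules to control which Specht factors can contribute.

Section \ref{backsec} contains background, and the main results are stated in Section \ref{resultsec}. Section \ref{combsec} is combinatorial. We prove the degree bound in Section \ref{stablesec}, and treat Young modules in Section \ref{youngsec}. The counterexample is in Section \ref{filtsec}, and Section \ref{concsec} contains some final remarks.

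\section{Background results}\label{backsec}

From now on $\bbf$ has characteristic $2$. We write $R_n=\bbf\sss n$ and use finite-dimensional right modules. We refer to \cite{ja} for basic notions.

\subsection{Partitions and blocks}

The \emph{residue} of a node $(r,c)$ is $c-r$ modulo $2$. Let $m_i(\la)$ be the number of addable $i$-nodes of $\la$ minus the number of removable $i$-nodes. This depends only on the block containing $\la$. We have $m_0(\la)+m_1(\la)=1$, and adding an $i$-node reduces $m_i$ by $2$.

The $2$-cores are the partitions $\delta_k=(k,k-1,\dots,1)$. Let $B(k,w)$ be the block with core $\delta_k$ and weight $w$. Its \emph{distinguished residue} is $i=k\bmod2$, and $m_i(\la)=k+1$ for every $\la$ in the block.

Suppose $\alpha,\beta$ are partitions with $\ell(\alpha)+\ell(\beta)\leq k+1$, where $\ell$ denotes the number of parts. Let $\delta_k(\alpha,\beta)$ be obtained from $\delta_k$ by adding $\alpha_r$ horizontal dominoes to row $r$ and $\beta_c$ vertical dominoes to column $c$, for all $r,c$. These are the $2$-quotient separated partitions of \cite{jm1}. We call them \emph{separated}.

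Any partition is uniquely of the form $\la=\la^\circ+2\nu$, where $\la^\circ$ is $2$-restricted. We put
\[
h(\la)=|\nu|=\sum_{r\geq1}r\left\lfloor\frac{\la_r-\la_{r+1}}2\right\rfloor.
\]
For example, $h(\delta_k(\alpha,\beta))=|\alpha|$.

\subsection{Graded Specht modules}

Let $\{m_{\fks\fkt}\}$ be the Murphy basis of $R_n$. Let $m_\la$ be the sum of the elements of the Young subgroup $\sss\la$, and $M^\la=m_\la R_n$. Write $J^{\dom\la}$ and $J^{\doms\la}$ for the cell ideals. We take $S^\la=(M^\la+J^{\doms\la})/J^{\doms\la}$, which is dual to the module in \cite{ja}. Since $(S^\la)^*\cong S^{\la'}$, our main results hold in either convention.

If $A$ is an addable $i$-node of $\la$, let $d_A(\la)$ be the number of addable $i$-nodes below $A$ minus the number of removable $i$-nodes below $A$. The \emph{degree} of a standard tableau, or skew tableau, is the sum of these numbers as its nodes are added in order. We use the following results from \cite{bk2,bk3,bkw,hm1,kmr}, together with \cite{cr}.

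\begin{itemize}
\item[(G1)] The algebras $R_n$ are $\mathbb Z$-graded, compatibly with the inclusions $R_n\subset R_{n+1}$. There is a cellular basis $\{\psi_{\fks\fkt}\}$ with $\psi_{\fks\fkt}$ homogeneous of degree $\deg\fks+\deg\fkt$, and this makes $S^\la$ a graded module. Each simple module has a unique grading which is self-dual under graded duality $\circledast$. Writing $\sh d$ for the upward shift by $d$, we say that a composition factor $X\sh d$ with $X$ self-dual has \emph{degree} $d$.
\item[(G2)] If $\la$ has weight $w$, then $(S^\la)^\circledast\sh w\cong S^{\la'}$ \cite[Theorems 7.25 and 8.5]{kmr}.
\item[(G3)] Let $E_i$ be $i$-restriction, and $F_i$ its left adjoint $i$-induction. These are exact graded functors. They are biadjoint if gradings are ignored, and they form an $\mathfrak{sl}_2$-categorification in which the block containing $\la$ has weight $m_i(\la)$. The functor $E_i$ commutes with $\circledast$. The module $E_iS^\kappa$ is filtered by the modules $S^\nu\sh{d_A(\nu)}$ for which $\kappa=\nu\cup\{A\}$ with $A$ an $i$-node.
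\item[(G4)] $E_i^a$ is a direct sum of $a!$ shifts of a functor $E_i^{(a)}$, and these shifts range symmetrically from $-\binom a2$ to $\binom a2$. Suppose $X$ is simple and self-dual, $E_iX=0$, and $m_i=m$ on the block of $X$. Then $X\cong E_i^{(m)}X'$ for a self-dual simple module $X'$. By adjointness, $X'\sh{-\binom m2}$ is then a quotient of $F_i^mX$.
\end{itemize}

We need a form of the graded induction theorem of Hu and Mathas \cite{hm2} which allows several steps at once and keeps track of the dominance order. Write $\fks\dom\fkt$ if for each $x$ the shape formed by $1,\dots,x$ in $\fks$ dominates the corresponding shape in $\fkt$. It is shown in \cite[\S\S2--3]{hm2} that the transition matrices from the Murphy basis to the basis $\{\psi_{\fks\fkt}\}$, and (over $\mathbb Q$) to the seminormal basis $\{f_{\fks\fkt}\}$, are triangular for the order in which $(\mathfrak u,\mathfrak v)\geq(\fks,\fkt)$ means $\mathfrak u\dom\fks$ and $\mathfrak v\dom\fkt$.

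\begin{lemma}\label{filt}
Let $\la$ be a partition of $n$ and $\rho$ a partition of $N=n+m$. Let $W$ be the image of $(M^\la R_N+J^{\doms\la}R_N)\cap J^{\dom\rho}$ in the induced module
\[
S^\la\otimes_{R_n}R_N=(M^\la R_N+J^{\doms\la}R_N)/J^{\doms\la}R_N.
\]
Then $W$ is a graded submodule. It has a graded filtration with one factor $S^\kappa\sh{\deg\mathfrak u}$ for each $\kappa\dom\rho$ and each standard tableau $\mathfrak u$ of shape $\kappa\setminus\la$. The factors can be ordered with more dominant shapes lower down.
\end{lemma}

\begin{proof}
For a set $\calt$ of standard tableaux of a given size which is closed upwards under $\dom$, let $R(\calt)$ be the span of the $m_{\fks\fkt}$ with $\fks\in\calt$. By triangularity, it is also the span of the corresponding $\psi_{\fks\fkt}$. Its integral form is a pure sublattice of the group ring, whose rational span is the right ideal generated by the seminormal idempotents indexed by $\calt$. So $R(\calt)$ is a graded right ideal. If $\fks$ is minimal in $\calt$ and has shape $\kappa$, then cellularity gives $R(\calt)/R(\calt\setminus\{\fks\})\cong S^\kappa\sh{\deg\fks}$.

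If $\calt$ consists of tableaux of size $n$, let $\calt^\uparrow$ be the set of their extensions to size $N$. Then $R(\calt)R_N=R(\calt^\uparrow)$, because over $\mathbb Z$ both sides are pure sublattices with the same rational span.

Let $\calt_1$ consist of the tableaux whose shape strictly dominates $\la$, and let $\calt_2=\calt_1\cup\{\fkt^\la\}$, where $\fkt^\la$ is the row-reading tableau. Then the induced module, shifted by $\deg\fkt^\la$, is $R(\calt_2^\uparrow)/R(\calt_1^\uparrow)$. The submodule $W$ is spanned by the images of the $\psi_{\fks\fkt}$ for which $\fks$ extends $\fkt^\la$ and has shape dominating $\rho$. Removing minimal tableaux one at a time gives the filtration.
\end{proof}

Taking block components gives the same statement for $F_i^mS^\la$.

\subsection{Young modules}

The \emph{$i$-word} of $\la$ is the infinite sequence $\sigma_1\sigma_2\cdots$, where $\sigma_r=+1$ if the node $(r,\la_r+1)$ has residue $i$, and $\sigma_r=-1$ otherwise. Two consecutive signs are equal exactly when the corresponding parts differ by an odd number. Delete the adjacent pairs $-+$ which come from equal parts, including zero parts. What remains is the usual $i$-signature, with $+$ for addable and $-$ for removable $i$-nodes.

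Match each $-$ with a later $+$ where possible, as for brackets. The unmatched signs $-$ and $+$ give the \emph{normal} and \emph{conormal} $i$-nodes respectively.

The Young module $Y^\la$ is an indecomposable summand of $M^\la$, and the other summands are modules $Y^\rho$ with $\rho\doms\la$. Since $R_n$ is self-injective, every homomorphism $M^\rho\to R_n$ is given by left multiplication. Hence
\begin{equation}\label{inideal}
\text{any right ideal of $R_n$ isomorphic to $Y^\rho$ is contained in $J^{\dom\rho}$.}
\end{equation}
In particular, $Y^\la$ maps onto $S^\la$.

\begin{lemma}\label{young}\leavevmode
\begin{enumerate}
\item If $\la$ has a normal $i$-node, then $Y^\la$ is a summand of $F_iM$ for some module $M$. If $\la$ has a conormal $i$-node, then $Y^\la$ is a summand of $E_iM$ for some $M$.
\item Suppose $\la$ has no normal $i$-nodes and $m$ conormal $i$-nodes, and let $\la^\sharp$ be obtained by adding these $m$ nodes. Then $F_i^mY^\la$ is a direct sum of Young modules $Y^\rho$, where each $\rho$ either equals $\la^\sharp$ or has a conormal $i$-node.
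\end{enumerate}
\end{lemma}

\begin{proof}
We use the $\mathfrak{sl}_2$-categorification on polynomial representations of general linear groups of large rank \cite{bk1,cr,hty,lo}. Its functors $E_i,F_i$ are exact and biadjoint, and the Schur functor intertwines them with those above. The largest $a$ with $E_i^aL(\la)\neq0$ is the number of normal $i$-nodes of $\la$. For this $a$, the module $E_i^aL(\la)$ is a sum of copies of the simple module labelled by $\la$ with its normal $i$-nodes removed. The corresponding statements hold for $F_i$ and conormal nodes. The Schur functor sends the projective cover $P(\la)$ of $L(\la)$ to $Y^\la$.

If $L(\nu)$ is a composition factor of $E_iL(\la)$, then the projective module $F_iP(\nu)$ has $P(\la)$ as a summand. This and the symmetric argument give (1). Similarly, $P(\rho)$ is a summand of $F_i^mP(\la)$ only if $L(\la)$ occurs in $E_i^mL(\rho)$. If such a $\rho$ has no conormal $i$-nodes, then it has $m$ normal ones, and removing them gives $\la$. So $\rho=\la^\sharp$.
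\end{proof}

\section{The main results}\label{resultsec}

Our first theorem applies to all partitions.

\begin{thm}\label{main}
Let $\la$ be a partition, and suppose that $S^\la$ has a non-zero direct summand $U$ satisfying one of the following conditions.
\begin{enumerate}
\item Every composition factor of $U$ occurs in a Specht module labelled by a $2$-quotient separated partition.
\item $U$ is a Young module.
\end{enumerate}
Then $\la$ is $2$-quotient separated.
\end{thm}

By (1), a summand of a separated Specht module can never be a summand of a Specht module which is not separated. Here are two further consequences.

\begin{cory}\label{maincor}\leavevmode
\begin{enumerate}
\item If $\la\neq(2,2)$ and $S^\la$ has a summand isomorphic to an irreducible Specht module, then $\la$ is $2$-quotient separated.
\item Suppose $n$ is odd, $S^\la$ is decomposable, and some non-zero summand has only composition factors $D^{(u,v)}$ labelled by partitions with at most two parts. Then $\la$ or $\la'$ has third part at most $1$.
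\end{enumerate}
\end{cory}

Our second theorem answers the questions in \cite[\S8.1]{df}.

\begin{thm}\label{counter}
Let $k\geq3$ and $\la=\delta_k((4,3),(1,1))$; for $k=3$ this is the partition $(11,8,2,2,1)$. Then $S^\la$ has a direct summand with no Specht filtration. Moreover, $S^\la$ has no filtration by indecomposable Specht modules.
\end{thm}

\section{Separated and sparse partitions}\label{combsec}

\noindent\textbf{Notation for Sections \ref{combsec} and \ref{stablesec}.} Unless stated otherwise, $\la$ lies in $B(k,w)$. We write $i$ for the distinguished residue, $j$ for the other residue, and $m=k+1$.

\subsection{A criterion for separation}

\begin{lemma}\label{sep}
$\la$ is separated if and only if it does not contain $\delta_{k+2}$. If $\la=\delta_k(\alpha,\beta)$, then $\la$ has no removable $i$-nodes, and adding its $m$ addable $i$-nodes gives $\delta_{k+1}(\alpha,\beta)$.
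\end{lemma}

\begin{proof}
To say that $\la$ does not contain $\delta_{k+2}$ is to say that $(a+1,b+1)\notin\la$ for some $a,b\geq0$ with $a+b=k+1$. This is clearly true if $\la$ is separated.

Conversely, suppose it is true. The node $(a+1,b+1)$ has residue $j$, so every addable $i$-node lies in one of the first $a$ rows or one of the first $b$ columns. Since $m_i(\la)=a+b$, there are no removable $i$-nodes, and each of these rows and columns contains its own addable $i$-node. Hence $\la_1>\dots>\la_a\geq b$, with $\la_r\equiv k+1-r\pmod2$ for $r\leq a$. The same holds for columns, and the lemma follows.
\end{proof}

In particular, $\la$ is separated if it has at most $k+1$ parts. Also, every partition in $B(k,w)$ is separated if $k\geq w$, since $|\delta_{k+2}|-|\delta_k|=2k+3$.

Call $\la$ \emph{sparse} if its $i$-word does not contain $--$. Two consecutive signs $-$ would give a removable $i$-node, so separated partitions are sparse.

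\begin{lemma}\label{hformula}
If $\la$ is sparse, then $h(\la)$ is the sum over the nodes $(r,c)$ of $\la$ of $r$ for each $i$-node and $1-r$ for each $j$-node.
\end{lemma}

\begin{proof}
Since $\la$ is sparse,
\[
|\la|-2h(\la)=\sum_{r\,:\,\sigma_r=\sigma_{r+1}}r=\sum_{r\geq1}r\,\frac{\sigma_r+\sigma_{r+1}}2.
\]
The last expression is defined for every partition, and vanishes for the empty one. It decreases by $2r-1$ when an $i$-node is added to row $r$, and increases by $2r-1$ when a $j$-node is added to row $r$.
\end{proof}

\begin{propn}\label{hv}
Suppose $\la$ and $\la'$ are sparse and $\la$ is not separated. Then $h(\la)+h(\la')>w$.
\end{propn}

\begin{proof}
The $l$th ladder consists of the nodes $(r,c)$ with $r+c=l+1$. Let $N_l$ be the number of these in $\la$, and put $D_l=N_l-N_{l+1}$. By Lemma \ref{hformula}, a node in ladder $l$ contributes $1+l$ to $h(\la)+h(\la')$ if it has residue $i$, and $1-l$ otherwise. The nodes of $\delta_k$ contribute $2h(\delta_k)=0$ in total. The remaining $2w$ nodes lie in ladders $l>k$, and half of them have residue $i$. The ladders of residue $i$ among these are $k+1,k+3,\dots$. Summing over these values of $l$, we get
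\[
h(\la)+h(\la')-w=\sum_l\left(l+\tfrac12\right)D_l,\qquad\sum_lD_l=0.
\]

Let $L$ be maximal with $\delta_L\subseteq\la$. Then $D_l=-1$ for $l<L$. For $l\geq L$ we have $D_l\geq0$. To see this, choose a node of ladder $l+1$ which is missing from $\la$. Move the nodes of $\la$ in that ladder one step left if they are above the missing node, and one step up if they are below it. This is an injection into the nodes of $\la$ in ladder $l$.

So every term of
\[
h(\la)+h(\la')-w=\sum_l\left(l+\tfrac12-L\right)D_l
\]
is non-negative. By Lemma \ref{sep} we have $L\geq k+2$, so the term with $l=k+1$ is positive.
\end{proof}

\begin{eg}
The self-conjugate partition $\la=(3,3,3)$ has $k=1$ and $w=4$. Its $1$-word is $+-++-+-+\cdots$, so it is sparse, and $h(\la)+h(\la')=6$.
\end{eg}

\subsection{Degree shifts}

Let $\nu$ be any partition and $e$ either residue. Write $p_r=\sigma_1+\dots+\sigma_r$ for the partial sums of the $e$-word of $\nu$. Comparing the word with the signature shows that an addable $e$-node $A$ in row $r$ has $d_A(\nu)=m_e(\nu)-p_r$.

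Let $I$ be a set of $a$ addable $e$-nodes of $\nu$, which we identify with the set of their rows. Put
\begin{equation}\label{sI}
s(I)=\sum_{r\in I}\bigl(m_e(\nu)-p_r\bigr)-\binom a2.
\end{equation}
Adding one of these nodes reduces $d_A$ by $2$ for each $A\in I$ above it. So, in whichever order the nodes of $I$ are added,
\begin{equation}\label{range}
\text{the resulting skew tableau has degree at least }s(I)-\binom a2.
\end{equation}

Suppose $\la$ has no normal $i$-nodes. Then it has $m$ conormal $i$-nodes, and $\la^\sharp$ is defined. Any partition obtained from $\la$ by adding $m$ nodes of residue $i$ lies in $B(k+1,w)$, whose distinguished residue is $j$.

\begin{lemma}\label{sharp}\leavevmode
\begin{enumerate}
\item If $\la$ has no normal $i$-nodes and $\la^\sharp$ is sparse, then $\la$ is sparse.
\item Suppose $\la$ is sparse, and $\kappa$ is obtained by adding a set $I$ of $m$ addable $i$-nodes to $\la$. If $\kappa$ is sparse and $\kappa\dom\la^\sharp$, then $s(I)+h(\kappa)\geq h(\la)$.
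\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $-$ in the $i$-word of $\la$ is matched. If this word contains $--$, then it contains a bracketed segment of depth at least two, and hence two consecutive matched signs $+$. These are unchanged in $\la^\sharp$, so the $j$-word of $\la^\sharp$ contains $--$.

(2) Apply Lemma \ref{hformula} to $\la$, and to $\kappa$ with the roles of the residues reversed. This gives $h(\kappa)=|\la|-h(\la)+\sum_{r\in I}(1-r)$. Hence
\begin{equation}\label{total}
s(I)+h(\kappa)=|\la|-h(\la)-\binom m2+\sum_{r\in I}(m+1-r-p_r).
\end{equation}
Let $I_0$ be the set of conormal $i$-nodes of $\la$. Since $\kappa\dom\la^\sharp$, the $t$th smallest element of $I$ is at most the $t$th smallest element of $I_0$, for each $t$. The function $r+p_r$ is weakly increasing. So the right-hand side of \eqref{total} is at least its value at $I_0$.

As $\la$ is sparse, $I_0$ consists of the positions of the signs $+$ not immediately preceded by $-$. At these positions $p_r$ takes the values $1,\dots,m$. Thus
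\[
\sum_{r\in I_0}(m-p_r)=\binom m2,\qquad
\sum_{r\in I_0}(r-1)=\sum_{r\,:\,\sigma_r=\sigma_{r+1}}r=|\la|-2h(\la),
\]
and the value at $I_0$ is $h(\la)$.
\end{proof}

\section{Stable summands}\label{stablesec}

For a module $U$ in $B(k,w)$, put $U^+=F_i^mU$, which lies in $B(k+1,w)$. If $E_iU=0$, then the class of $U$ in the Grothendieck group is a highest weight vector of weight $m$ for $\mathfrak{sl}_2$. So $F_iU^+=0$, and $U^+\neq0$ if $U\neq0$.

We call $U$ \emph{stable} if each of $U,U^+,U^{++},\dots$ is annihilated by restriction with the distinguished residue of its own block. A module is stable if and only if all its composition factors are. In particular, the dual of a stable module is stable. By Lemmas \ref{filt} and \ref{sep}, separated Specht modules are stable.

Our aim is the following bound.

\begin{propn}\label{bound}
Suppose $U$ is a non-zero stable graded quotient of $S^\la$. Then $\la$ is sparse, and every composition factor of $U$ has degree at least $h(\la)$.
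\end{propn}

\subsection{Blocks with large cores}

The next lemma is closely related to the known structure of RoCK blocks; for Hecke algebras over $\mathbb C$ compare \cite[Theorem A]{bbs}. We give a direct proof in characteristic $2$.

\begin{lemma}\label{base}
If $k\geq2w$ and $\kappa$ lies in $B(k,w)$, then every composition factor of $S^\kappa$ has degree at least $h(\kappa)$.
\end{lemma}

\begin{proof}
We use induction on $w$. For $w=0$ the module $S^\kappa$ is simple and self-dual. So suppose $w>0$, and let $X\sh d$ be a composition factor with $X$ self-dual.

First we find $a\geq1$ with $E_i^aE_j^aX\neq0$. Ignoring gradings, $X$ is a quotient of $S^\mu$ for a $2$-restricted partition $\mu$ in the block, and $\mu=\delta_k(\varnothing,\beta)$ for some $\beta$. Let $a=\ell(\beta)$, and form $\mu^-$ by removing one vertical domino from each of the first $a$ columns of $\mu$. We recover $\mu$ from $\mu^-$ by adding the lowest $a$ addable $i$-nodes and then the lowest $a$ addable $j$-nodes. By Lemma \ref{filt}, $S^\mu$ is a quotient of $F_j^aF_i^aS^{\mu^-}$. Now adjointness gives $E_i^aE_j^aX\neq0$.

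By (G3), the module $E_i^aE_j^aS^\kappa$ is filtered by shifts of modules $S^\nu$ with $\nu$ in $B(k,w-a)$. Here $\kappa$ is obtained from $\nu$ by adding a set $I$ of $a$ nodes of residue $i$, and then a set $J$ of $a$ nodes of residue $j$. By \eqref{range}, the shift is at least $s(I)+s(J)-2\binom a2$.

Both $\nu$ and $\kappa$ are separated, and $k\geq2w$. So $\kappa\setminus\nu$ is a union of $a$ dominoes, each consisting of a node of $I$ and the node of $J$ to its right or below it. Let $r_1<\dots<r_a$ be the rows of $I$. Put $v_t=1$ if the $t$th domino is vertical, and $v_t=0$ otherwise. Then $h(\kappa)-h(\nu)=a-\sum_tv_t$.

Let $p_r$ be the partial sums of the $i$-word of $\nu$. The $i$-word of $\nu\cup I$ has partial sum $p_{r_t}-2t$ at position $r_t$. If $v_t=1$, its next sign is $-$, since row $r_t+1$ has an addable $j$-node. The $j$-word is the negative of the $i$-word, and $m_j(\nu\cup I)=1-m+2a$. So \eqref{sI} gives
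\begin{align*}
s(I)+s(J)&=\sum_{t=1}^a\Bigl((m-p_{r_t})+(1-m+2a+p_{r_t}-2t-v_t)\Bigr)-2\binom a2\\
&=a-\sum_tv_t=h(\kappa)-h(\nu).
\end{align*}
By induction, every composition factor of $E_i^aE_j^aS^\kappa$ has degree at least $h(\kappa)-2\binom a2$.

On the other hand, $E_i^aE_j^aX$ is non-zero and self-dual. By (G4) it has two composition factors whose degrees differ by at least $4\binom a2$, so it has one of degree at most $-2\binom a2$. Hence $d\geq h(\kappa)$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{cover}
Suppose $U$ is a non-zero stable quotient of $Y^\la$. Then $\la$ is sparse. Moreover, $F_i^mY^\la$ has a summand which is a direct sum of copies of $Y^{\la^\sharp}$ and which maps onto $U^+$ under the induced map.
\end{lemma}

\begin{proof}
Since $E_iU=0$, we have $\Hom(F_iM,U)=0$ for every $M$. So $\la$ has no normal $i$-nodes, by Lemma \ref{young}(1). Similarly $F_iU^+=0$, so $\Hom(Y^\rho,U^+)=0$ whenever $\rho$ has a conormal $i$-node. The second assertion now follows from Lemma \ref{young}(2).

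In particular, $Y^{\la^\sharp}$ has a non-zero stable quotient. Every partition in $B(k,w)$ is sparse when $k\geq w$, so the first assertion follows by downward induction on $k$, using Lemma \ref{sharp}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
As $Y^\la$ maps onto $S^\la$, Lemma \ref{cover} shows that $\la$ is sparse. We prove the degree bound by downward induction on $k$, with $w$ fixed. Lemma \ref{base} covers the case $k\geq2w$.

Let $W\subseteq F_i^mS^\la$ be the block component of the graded submodule in Lemma \ref{filt}, with $\rho=\la^\sharp$. We claim that $W$ maps onto $U^+$. To check this we may forget the grading. The module $F_i^mY^\la$ is a summand of the right ideal $M^\la R_{n+m}$, where $n=|\la|$. By \eqref{inideal}, any of its summands isomorphic to $Y^{\la^\sharp}$ lies in $J^{\dom\la^\sharp}$, and so maps into $W$. The claim follows from Lemma \ref{cover}.

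Consequently $U^+$ has a graded filtration whose factors are quotients of modules $S^\kappa\sh x$, where
\[
\kappa=\la\cup I\dom\la^\sharp,\qquad x\geq s(I)-\binom m2.
\]
These quotients are stable. If one is non-zero, then $\kappa$ is sparse, and by induction its composition factors have degree at least $h(\kappa)+x$. By Lemma \ref{sharp}(2), every composition factor of $U^+$ therefore has degree at least $h(\la)-\binom m2$.

Finally, suppose $U$ has a composition factor of degree $d$. By (G4) and exactness, $U^+$ has one of degree $d-\binom m2$. So $d\geq h(\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The module $U$ is stable, and we may assume it is indecomposable. An indecomposable graded module stays indecomposable when the grading is forgotten \cite{gg}. So by the Krull--Schmidt Theorem we may take $U$ to be a graded summand of $S^\la$.

Let $d$ be the degree of a composition factor of $U$. By (G2), $U^\circledast\sh w$ is a stable summand of $S^{\la'}$ with a composition factor of degree $w-d$. Proposition \ref{bound} shows that $\la$ and $\la'$ are sparse, and that
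\[
d\geq h(\la),\qquad w-d\geq h(\la').
\]
Thus $h(\la)+h(\la')\leq w$, and $\la$ is separated by Proposition \ref{hv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(1) By the James--Mathas classification \cite{jm2}, an irreducible Specht module other than $S^{(2,2)}$ is isomorphic to $S^\mu$ for a partition $\mu$ whose consecutive non-zero parts have odd differences. Such a $\mu$ is separated, so Theorem \ref{main}(1) applies. For $n=4$ every Specht module is indecomposable, and only $S^{(2,2)}$ has dimension $2$.

(2) For odd $n$, a partition with at most two parts has core $\delta_1$ or $\delta_2$, and so is separated. Hence $\la=\delta_k(\alpha,\beta)$ with $k\leq2$. Since $S^\la$ is decomposable, neither $\la$ nor $\la'$ is $2$-regular. So $\alpha$ and $\beta$ are non-empty, and one of them has just one part.
\end{proof}

\section{Young module summands}\label{youngsec}

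Over $\mathbb Z$, the centre of the group ring acts on a Specht module by scalars. Class sums therefore act by scalars on $S^\la$ and on all its summands. This severely restricts the Young modules which can occur. Call a partition $\mu$ \emph{scalar} if the centre of $R_{|\mu|}$ acts by scalars on $Y^\mu$.

\begin{lemma}\label{brauer}
If $\mu$ is scalar, then $\mu^\circ$ is a $2$-core.
\end{lemma}

\begin{proof}
Write $\mu=\mu^\circ+2\nu$, $n=|\mu|$ and $n_0=|\mu^\circ|$. We use the description of the Brauer quotients of Young modules in \cite{er}. A vertex $Q$ of $Y^\mu$ is a Sylow $2$-subgroup of a Young subgroup of $\sss{2|\nu|}$ whose orbits have even size. The Brauer quotient $Y^\mu(Q)$, as a module for the complementary subgroup $\sss{n_0}$, is a non-zero direct sum of copies of the indecomposable projective module $Y^{\mu^\circ}$.

The group $Q$ contains $|\nu|$ disjoint transpositions. So its centraliser in $\sss n$ is $\sss{n_0}\times C$ with $C\leq Q$, and $C$ acts trivially on $Y^\mu(Q)$. A class sum of $\sss n$ acts on $Y^\mu(Q)$ as the sum of those of its terms which centralise $Q$. If the elements of the class move at most $n_0$ points, this is the action of the corresponding class sum of $\sss{n_0}$, plus class sums of smaller support. By induction on the support, the whole centre of $R_{n_0}$ acts by scalars on $Y^{\mu^\circ}$.

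In a split symmetric algebra, each indecomposable projective module is mapped onto its socle by some central element (an element of the Reynolds ideal). So $Y^{\mu^\circ}$ is simple and projective, and $\mu^\circ$ is a core.
\end{proof}

\begin{lemma}\label{column}
If $\mu$ is scalar, then so is the partition $\mu^-$ obtained by removing its first column.
\end{lemma}

\begin{proof}
Let $n=|\mu|$ and $\ell=\ell(\mu)$, and work with the Schur algebra $S(\ell,n)$. A symmetric polynomial $f$ with integer coefficients, evaluated at the Jucys--Murphy elements, gives a central element of $\mathbb Z\sss n$. These elements make up the whole centre, also after reduction modulo $2$. Through its action on tensor space, $f$ gives a central element $z_f$ of the integral Schur algebra. This acts on a Weyl module $\Delta(\rho)$ by the value of $f$ at the contents of $\rho$.

The Schur functor identifies the endomorphism algebras of the projective module $P(\mu)$ and of $Y^\mu$, compatibly with these actions. So $\mu$ is scalar if and only if every $z_f$ acts by a scalar on $P(\mu)$. The same is true for $\mu^-$ and $S(\ell,n-\ell)$.

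Given a symmetric polynomial $g$ in $n-\ell$ variables, there is a symmetric polynomial $f$ in $n$ variables with
\[
f(x_1+1,\dots,x_{n-\ell}+1,0,-1,\dots,1-\ell)=g(x_1,\dots,x_{n-\ell}),
\]
both having integer coefficients. Tensoring with the determinant corresponds to a homomorphism $S(\ell,n)\to S(\ell,n-\ell)$ defined over $\mathbb Z$. It sends $z_f$ to $z_g$, as can be checked on Weyl modules over $\mathbb Q$. Since $P(\mu^-)\otimes\det$ has simple head $L(\mu)$, it is a quotient of $P(\mu)$. Hence $z_g$ acts by a scalar on $P(\mu^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $U=Y^\mu$, so that $\mu$ is scalar. By Lemma \ref{brauer}, $\mu^\circ=\delta_k$ for some $k$. This says that $\mu_r-\mu_{r+1}$ is odd exactly when $r\leq k$.

Suppose that $\ell=\ell(\mu)\geq k+2$. Then $\mu_\ell$ and $\mu_{\ell-1}-\mu_\ell$ are even. So $\mu^-_{\ell-1}-\mu^-_\ell$ is even, while $\mu^-_\ell-\mu^-_{\ell+1}$ is odd. Thus $(\mu^-)^\circ$ is not a core, contradicting Lemmas \ref{brauer} and \ref{column}.

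So $\mu$ has at most $k+1$ parts. Every composition factor of $Y^\mu$ occurs in some $S^\rho$ with $\rho\dom\mu$ and with core $\delta_k$. Such a $\rho$ has at most $k+1$ parts, and so is separated. Now part (1) applies.
\end{proof}

\section{A summand with no Specht filtration}\label{filtsec}

In this section we prove Theorem \ref{counter}. The use of the Steinberg module to split Specht modules follows Donkin and Geranios \cite{dg}.

We first reduce to large $k$. Let $i$ be the distinguished residue of $B(k,w)$. The divided power $F_i^{(k+1)}$ is an equivalence from the modules in $B(k,w)$ annihilated by $E_i$ to the modules in $B(k+1,w)$ annihilated by $F_i$. It matches the Specht modules in these two categories, by adding all addable $i$-nodes \cite{cr,sc}. Both categories are closed under subquotients. By Lemma \ref{sep}, the truth of Theorem \ref{counter} is therefore independent of $k\geq3$.

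\medskip
\noindent\textbf{Notation for Section \ref{filtsec}.} We take $k\geq18$ and $\alpha=(4,3)$, and put
\[
\nu=\delta_k(\alpha,\varnothing),\qquad\la=\delta_k(\alpha,(1,1)),\qquad n=|\la|.
\]
So $\la$ has weight $9$. We write $\pr$ for projection onto the blocks with core $\delta_k$.

\subsection{A model for the Specht module}

Let $G$ be the group scheme $\GL(V)$, where $\dim V=k+1$. Write $\Gamma^r$ and $\Lambda^r$ for divided and exterior powers, $M^{[1]}$ for the Frobenius twist, and $\St=\Delta(\delta_k)$. For a polynomial $G$-module $M$ of degree $n$, put $H(M)=\Hom_G(M,V^{\otimes n})$. We use the following standard facts \cite{do1,do2,jan}.

\begin{itemize}
\item[(T1)] The functor $M\mapsto\St\otimes M^{[1]}$ is an equivalence from polynomial $G$-modules to the polynomial $G$-modules in blocks with core $\delta_k$. It sends the Weyl module $\Delta(\gamma)$ and the tilting module $T(\gamma)$ to $\Delta(\delta_k+2\gamma)$ and $T(\delta_k+2\gamma)$.
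\item[(T2)] The map $R_n\to\End_G(V^{\otimes n})$ is surjective. The indecomposable summands of $V^{\otimes n}$ are the $T(\rho)$ with $\rho$ a $2$-regular partition having at most $k+1$ parts. The functor $H$ is exact on modules with Weyl filtrations, and $H(\Delta(\rho))\cong(S^\rho)^*$.
\item[(T3)] Let $V'$ be a second copy of $V$. For $d\leq k+1$, the $G$-module $\Lambda^d(V\otimes V')$ is a full tilting module in degree $d$, and its endomorphism algebra is the Schur algebra of $\GL(V')$. The functor $\mathcal R(M)=\Hom_G(M,\Lambda^d(V\otimes V'))$, for $M$ of degree $d$, satisfies $\mathcal R(\Delta(\gamma))\cong\Delta(\gamma')$. It also satisfies $\mathcal R(M\otimes M')\cong\mathcal R(M)\otimes\mathcal R(M')$, naturally in $M$ and $M'$.
\end{itemize}

By (T1) and (T2), $\pr V^{\otimes n}\cong\St\otimes T^{[1]}$ for a full tilting module $T$ of degree $9$. So $\End_G(T)$ is a quotient of $R_n$, and by (T3) it is Morita equivalent to the Schur algebra of $\GL(V')$ in degree $9$. We obtain an exact fully faithful functor $\Phi$ from polynomial $\GL(V')$-modules of degree $9$ to $R_n$-modules. Its image is closed under subquotients, and there is a natural isomorphism
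\begin{equation}\label{phi}
\Phi(\mathcal R(M))\cong H(\St\otimes M^{[1]}).
\end{equation}
In particular, $\Phi(\Delta(\gamma'))\cong(S^{\delta_k(\gamma,\varnothing)})^*$.

\begin{propn}\label{model}
$(S^\la)^*\cong\Phi\bigl(\Delta(2,2,2,1)\otimes\Sym^2V'\bigr)$.
\end{propn}

\begin{proof}
We begin by working with $\GL_n$, and let $\pi$ denote its Schur functor. Put
\[
A=\pr(\Delta(\nu)\otimes\Gamma^4),\qquad B=\pr\bigl(\pr(\Delta(\nu)\otimes\Gamma^2)\otimes\Gamma^2\bigr).
\]
Multiplication gives a map $B\to A$. Define $B_-\to A_-$ in the same way, using exterior powers.

The functor $\pi$ turns tensor products into induction. It sends both $\Gamma^2\otimes\Gamma^2\to\Gamma^4$ and $\Lambda^2\otimes\Lambda^2\to\Lambda^4$ to the augmentation $M^{(2,2)}\to\bbf$. So the maps $\pi B\to\pi A$ and $\pi B_-\to\pi A_-$ are isomorphic.

Let $\tau=\delta_k(\alpha,(2))$, which is $\nu$ with four nodes added to its first column. All partitions in the blocks concerned are separated. So Pieri's rule shows that $A_-=\Delta(\tau)$, and that $B_-$ has a submodule $\Delta(\la)$ with quotient $\Delta(\tau)$. The other Weyl factors of $\Delta(\nu)\otimes\Lambda^2\otimes\Lambda^2$ all have labels strictly dominating $\tau$, so they admit no non-zero maps to $\Delta(\tau)$. Hence $B_-\to A_-$ is surjective, with kernel $\Delta(\la)$. It follows that
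\[
S^\la\cong\ker(\pi B\to\pi A).
\]

The labels of the Weyl factors of $A$ and $B$ are obtained from $\nu$ by adding horizontal dominoes, and have at most $k+1$ parts. For a $\GL_n$-module filtered by such Weyl modules, the dual of its image under $\pi$ is naturally isomorphic to $H$ of its truncation to $G$. This holds for a single Weyl module, and follows in general by exactness. So, regarding $A$ and $B$ as $G$-modules from now on, we have
\[
(S^\la)^*\cong\operatorname{coker}(H(A)\to H(B)).
\]

For a $G$-module $M$ with a Weyl filtration, the surjection $\Gamma^{2r}\to(\Gamma^r)^{[1]}$ dual to the Frobenius map induces a surjection
\[
\pr(\St\otimes M^{[1]}\otimes\Gamma^{2r})\longrightarrow\St\otimes(M\otimes\Gamma^r)^{[1]}.
\]
This is an isomorphism, because by Pieri's rule both sides have the same character. The surjections $\Gamma^{2r}\to(\Gamma^r)^{[1]}$ are compatible with multiplication. Thus $B\to A$ is the image, under the equivalence in (T1), of the multiplication map
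\[
\Delta(\alpha)\otimes V\otimes V\longrightarrow\Delta(\alpha)\otimes\Gamma^2.
\]
The functor $\mathcal R$ sends $V\otimes V\to\Gamma^2$ to the embedding $\Lambda^2V'\to V'\otimes V'$, whose cokernel is $\Sym^2V'$. Since $\alpha'=(2,2,2,1)$, the result follows from (T3) and \eqref{phi}.
\end{proof}

\subsection{The summand}

By Pieri's rule, the character of $\Delta(2,2,2,1)\otimes\Sym^2V'$ is
\[
s_{(4,2,2,1)}+s_{(3,2,2,2)}+s_{(3,2,2,1,1)}+s_{(2,2,2,2,1)}.
\]
Only the first of these partitions has core $(2,1)$. Let $U$ be the corresponding block component, so that $U$ has character $s_{(4,2,2,1)}$.

\begin{lemma}\label{headsoc}
Neither the head nor the socle of $U$ is isomorphic to $L(4,2,2,1)$.
\end{lemma}

\begin{proof}
The partition $(2,2,2,1)$ is $2$-restricted, so its Weyl module is a quotient of $(V')^{\otimes7}$. Hence $U$ is a quotient of $(V')^{\otimes9}$, and all its simple quotients have $2$-restricted highest weights. The partition $(4,2,2,1)$ is not $2$-restricted.

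For the socle, we use the submodule $(V')^{[1]}$ of $\Sym^2V'$. By the Murnaghan--Nakayama rule, the character of $\Delta(2,2,2,1)\otimes(V')^{[1]}$ is a combination of Schur functions labelled by partitions with core $(2,1)$. So this module is contained in $U$.

The Specht module $S^{(4,3)}$ is reducible \cite{jm2}, so $\Delta(2,2,2,1)$ is reducible. It therefore has a submodule $L(\rho)$ with $(2,2,2,1)\doms\rho$. Then $L(\rho)\otimes(V')^{[1]}$ is a non-zero submodule of $U$ in which the weight $(4,2,2,1)$ does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The dual of a Specht module is a Specht module, so it suffices to prove the theorem for $(S^\la)^*$. By Proposition \ref{model}, this has $\Phi(U)$ as a summand. The composition factors of $\Phi(U)$ are those of $S^{\delta_k(\gamma,\varnothing)}$, where $\gamma=(4,3,1,1)$.

Every partition in $B(k,9)$ has the form $\delta_k(\xi,\eta)$. In the Grothendieck group we have
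\[
[S^{\delta_k(\xi,\eta)}]=\sum_\zeta c^\zeta_{\xi\eta}\,[S^{\delta_k(\zeta,\varnothing)}],
\]
where the $c^\zeta_{\xi\eta}$ are Littlewood--Richardson coefficients. This is the reduction modulo $2$ of the corresponding identity for the Hecke algebra \cite{jm1}, \cite[Theorem A]{bbs}. The classes on the right are linearly independent, since their labels are $2$-regular. If $\xi$ and $\eta$ are both non-empty, at least two of them occur.

So a Specht filtration of $\Phi(U)$ could have only one factor, namely $S^{\delta_k(\gamma,\varnothing)}$ or its dual $S^{\delta_k(\varnothing,\gamma)}$. One of these is $\Phi(\Delta(\gamma'))$, which has simple head $\Phi(L(\gamma'))$. The other has this simple module as its socle, because simple $R_n$-modules are self-dual. As $\gamma'=(4,2,2,1)$, both possibilities are excluded by Lemma \ref{headsoc}. Thus $\Phi(U)$ has no Specht filtration.

Finally, suppose $(S^\la)^*$ has a filtration by indecomposable Specht modules. This comes from a filtration of $\Delta(2,2,2,1)\otimes\Sym^2V'$ with indecomposable factors, and each factor lies in a single block of the Schur algebra. Projecting onto the block with core $(2,1)$ gives a Specht filtration of $\Phi(U)$, which is impossible.
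\end{proof}

\section{Concluding remarks}\label{concsec}

\subsection{Other summands}

It remains open whether every decomposable Specht module for $\sss n$ is labelled by a separated partition. Theorem \ref{main} shows what a counterexample would have to look like: every non-zero summand would have a composition factor which occurs in no separated Specht module, and no summand would be a Young module. The examples in \cite{bbs} show that a complete proof would have to use a property of $\bbf\sss n$ which is not shared by the Hecke algebra at $q=-1$ over $\mathbb C$.

\subsection{Multiplicities}

Corollary \ref{maincor} reduces the problem of finding all irreducible Specht summands of Specht modules to the separated case. We have not computed the multiplicities of these summands in that case. Theorem \ref{counter} shows that a full description of the indecomposable summands there must involve modules which are not filtered by Specht modules.

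\end{document}
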